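\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\St}{\operatorname{St}}

\title{Elementary factorization of matrices over the Nevanlinna class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NN$ denote the Nevanlinna class of the unit disc. We construct a matrix of determinant one, with entries in the Smirnov class, which is not a product of elementary matrices over $\NN$, even after adding an identity block. In fact $SK_1(\NN)$ contains a copy of $\RR$. The same happens as soon as one adjoins to $H^\infty$ the inverse of a bounded, zero-free, non-invertible function. In $H^\infty$ itself, factorizations of bounded length admit no polynomial estimate. We also show that the Gromov--Vaserstein factorization problem has a negative answer for entire functions of any prescribed positive order, and for compactly supported distributions.
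\end{abstract}

\maketitle

\section{Introduction}

Let $H^\infty$ be the algebra of bounded analytic functions in the unit disc $\DD$. The Nevanlinna class $\NN$ consists of the quotients $f/s$ with $f,s\in H^\infty$ and $s$ zero-free, and the Smirnov class $\NN^+$ of those in which $s$ can be taken outer. Let $B$ be a Blaschke product and $b\in\NN$. The class of $b$ is invertible in $\NN/B\NN$ exactly when $(B,b)$ is the first row of a matrix in $SL_2(\NN)$. We ask whether such a matrix can always be reduced to the identity by finitely many row and column operations.

For a commutative ring $A$, an \emph{elementary matrix} $e_{pq}(t)$ differs from the identity only by the entry $t\in A$ in a position $(p,q)$ with $p\ne q$. These matrices generate a subgroup $E_n(A)$ of $SL_n(A)$. Identifying $M$ with $M\oplus 1$ and taking unions over $n$, one gets groups $E(A)\subset SL(A)$, whose quotient is the abelian group $SK_1(A)$. The factorization problem for $A$ is to decide whether $SL_n(A)=E_n(A)$.

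Let us review what is known. Cohn \cite{Co} found a matrix in $SL_2(\CC[z,w])$ which is not in $E_2(\CC[z,w])$, and Suslin \cite{Su} proved that no such example exists for $n\ge3$, in any number of variables. Vaserstein \cite{V} factored null-homotopic continuous maps into $SL_n(\CC)$. Gromov \cite[3.5.G]{Gr} asked the same question for holomorphic maps on $\CC^d$, and Ivarsson and Kutzschebauch \cite{IK} gave a positive answer on all finite dimensional reduced Stein spaces. Their theorem does not control the growth of the factors. In a commutative Banach algebra, every matrix which can be joined to the identity by a path in $SL_n$ factors \cite[\S7]{Mi}. Treil \cite{T} proved that $H^\infty$ has stable rank one. It follows that $SL_n(H^\infty)=E_n(H^\infty)$, with four factors when $n=2$. Further results on algebras of analytic functions can be found in \cite{Br,DK,Sa} and in the survey \cite{HK}.

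Much of the theory of $H^\infty$ carries over to $\NN$ once constants are replaced by positive harmonic functions. This is so for the Corona Theorem \cite{Mo} and for interpolation \cite{HMNT}, and Nicolau and Thomas \cite{NT} used the same principle to study invertibility in $\NN/B\NN$. However, Hartmann, Massaneda and Nicolau \cite[Proposition 5.1]{HMN} showed that the stable rank of $\NN$ is larger than one. Thus a single column operation need not produce an invertible entry. This says nothing about longer factorizations or larger matrices. As far as we know, the factorization problem had not been decided for $\NN$, or for the other algebras of unbounded functions considered below. Our first result answers it in all sizes.

\begin{theorem}\label{t1}
There exists $M\in SL_2(\NN^+)$ such that $M\oplus I_{n-2}\notin E_n(\NN)$ for every $n\ge2$. Moreover, $SK_1(\NN)$ and $SK_1(\NN^+)$ contain subgroups isomorphic to $(\RR,+)$.
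\end{theorem}

The obstruction is not topological, since the dilations $M(sz)$, $0\le s\le 1$, join $M$ to a constant matrix within $SL_2(\NN^+)$. Commutators belong to $E(\NN)$, so $M$ is not a product of commutators either.

Theorem \ref{t1} is a case of a more general statement. We write $\rho(z,w)=|z-w|/|1-\overline wz|$ for $z,w\in\DD$.

\begin{theorem}\label{t2}
Let $F$ be analytic in $\DD$, with $H=\log|F|$ a positive harmonic function. Let $A$ be an algebra of analytic functions in $\DD$ containing $H^\infty[F]$. Assume that there are points $z_j\in\DD$ with
\[
H(z_j)\to\infty,\qquad (1-|z_j|)H(z_j)\to0,
\]
such that for every $f\in A$ and every $\varepsilon>0$,
\begin{equation}\label{growth}
\sup\{\log|f(z)|:\rho(z,z_j)<1/2\}\le H(z_j)^{1+\varepsilon}\quad\text{for all large }j.
\end{equation}
Then there are matrices $M_t\in SL_2(H^\infty[F])$, $t\in\RR$, such that $t\mapsto[M_t]$ is an injective homomorphism from $\RR$ to $SK_1(A)$.
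\end{theorem}

No minimal rate of growth is required of $H$. As a consequence, $H^\infty$ sits exactly at the threshold for factorization. Recall that the Korenblum algebra $A^{-\infty}$ consists of the analytic functions in $\DD$ bounded by a power of $2/(1-|z|)$.

\begin{theorem}\label{t3}
\begin{enumerate}[(a)]
\item Let $s\in H^\infty$ be zero-free. Then $SK_1(H^\infty[1/s])$ is trivial if and only if $\inf_\DD|s|>0$.
\item If $A$ is an algebra with $\bigcap_{p<\infty}H^p\subset A\subset A^{-\infty}$, then $SK_1(A)$ contains a copy of $\RR$.
\end{enumerate}
\end{theorem}

The method also gives information about $H^\infty$. For a matrix $M$ over $H^\infty$, let $\|M\|$ be the largest of the norms of its entries. The next result says that no fixed number of factors allows a bound which is polynomial in $\|M\|$.

\begin{theorem}\label{t4}
There are matrices $M_N\in SL_2(\CC[z])$, with $\|M_N\|\to\infty$, which have the following property. For all $n\ge2$ and $m\ge1$ there is $\varepsilon>0$ such that, for large $N$, any factorization of $M_N\oplus I_{n-2}$ into $m$ elementary matrices over $H^\infty$ contains a factor of norm larger than $\exp\big((\log\|M_N\|)^{1+\varepsilon}\big)$.
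\end{theorem}

Section 4 deals with entire functions. We prove there that the theorem of Ivarsson and Kutzschebauch fails, already on $\CC$, if the factors are required to have order no larger than that of the given matrix.

Our starting point is the way quotient algebras are tested in \cite{NT}. There a fine net of zeros is placed in a Whitney square $Q$, with a cardinality tied to the value of a harmonic function $H$ on $Q$, and one looks at functions which are exponentially small in $H$ on the zeros. Separating near zeros from far ones leads to products of the form
\[
(\text{number of zeros in }Q)\times(\text{value of a harmonic function on }Q);
\]
see Theorems 3(b) and 5 and Lemma 4 of that paper. For invertibility, such products only have to be majorized. We show that an elementary factorization forces most of the numbers $\log|b(\lambda)|$, where $\lambda$ runs over the net, to be almost \emph{equal} to sums of boundedly many such products. Since numbers of zeros are integers, there are too few of these sums.

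The link between factorizations and sums of this kind is the tame symbol, whose relation to $SK_1$ is classical for Dedekind rings \cite[\S13]{Mi}. The idea of combining $K_2$ with a ring of sequences to rule out factorizations of bounded length is due to van der Kallen \cite{K}. He treated polynomial factors, using differential forms. The invariant used here is metric, and applies to analytic factors.

The letter $C$ stands for constants which may change from line to line, and which never depend on $N$ or $j$.

\section{Theorems 1 and 2}

We need four standard facts from algebraic $K$-theory. Here $R$ is a commutative ring.

\begin{enumerate}[(K1)]
\item The Steinberg group $\St(R)$ has generators $X_{pq}(t)$, and $X_{pq}(t)\mapsto e_{pq}(t)$ defines a homomorphism onto $E(R)$, with central kernel $K_2(R)$. These groups are functorial in $R$ and commute with direct limits. For a unit $u$, put $w(u)=X_{12}(u)X_{21}(-1/u)X_{12}(u)$ and $h(u)=w(u)w(-1)$. Then
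\begin{gather*}
w(u)=X_{21}(-1/u)X_{12}(u)X_{21}(-1/u),\qquad h(u)X_{21}(t)=X_{21}(t/u^2)h(u),\\
h(u)h(v)=\{u,v\}\,h(uv),
\end{gather*}
where the symbol $\{u,v\}\in K_2(R)$ is bimultiplicative and $\{u,v\}^{-1}=\{v,u\}$. See \cite[\S\S5, 8, 9]{Mi}.

\item If $R$ is a local ring, $K_2(R)$ is generated by the symbols $\{u,v\}$ with $u,v$ units. See \cite[Chapter III, \S5]{W}.

\item Let $\mathcal M$ be the field of meromorphic functions in $\DD$. For each $z\in\DD$ there is a homomorphism $\ell_z:K_2(\mathcal M)\to\RR$, the logarithm of the modulus of the tame symbol, which sends $\{f,g\}$ to
\[
\ell_z(f,g)=\log\Big|\frac{f^{\ord_zg}}{g^{\ord_zf}}(z)\Big|.
\]
See \cite[\S11]{Mi}. Let $\mathcal O_z\subset\mathcal M$ be the local ring of functions without a pole at $z$. By (K2), $\ell_z$ vanishes on the image of $K_2(\mathcal O_z)$.

\item The class in $SK_1(R)$ of a matrix of $SL_2(R)$ with first row $(a,b)$ depends only on $a$ and on $b$ modulo $aR$. For fixed $a$, this defines a homomorphism from the group of units of $R/aR$ to $SK_1(R)$, the Mennicke symbol. See \cite{BMS} or \cite[\S13]{Mi}.
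\end{enumerate}

For $S\ge1$ set
\[
\mathcal B(S)=\{f\in H^\infty:\ \|f\|_\infty\le e^S,\ |f(0)|\ge e^{-S}\}.
\]
The first lemma turns a factorization into an identity between tame symbols, with bounds.

\begin{lemma}\label{l1}
Fix $n$ and $m$. Let $S_j\ge1$, and let $M_j\in SL_2(H^\infty)$ have first row $(a_j,b_j)$, with $|a_j(0)|\ge e^{-S_j}$. Assume that each $M_j\oplus I_{n-2}$ is a product of $m$ elementary matrices of norm at most $e^{S_j}$. Then there are $r\ge1$ and $C\geq 1$ such that, for infinitely many $j$, one can find $f_1,g_1,\dots,f_r,g_r\in\mathcal B(CS_j)$ satisfying
\begin{equation}\label{tame}
\sum_{i=1}^r\ell_z(f_i,g_i)=
\begin{cases}
-\ord_z(a_j)\log|b_j(z)|&\text{if }a_j(z)=0,\\
0&\text{if }a_j(z)\ne0,
\end{cases}
\qquad z\in\DD.
\end{equation}
\end{lemma}

\begin{proof}
Consider a matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant one over any commutative ring. If $a$ is a unit, or if $b$ is a unit, then $M$ is the image of
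\[
\sigma_a=X_{21}(c/a)\,h(a)\,X_{12}(b/a),\quad\text{or of}\quad\sigma_b=X_{21}(d/b)\,w(b)\,X_{21}(a/b),
\]
respectively. Suppose that both are units. By (K1) we have $X_{12}(b/a)=X_{21}(a/b)w(b/a)X_{21}(a/b)$ and $h(a)w(b/a)=\{a,b/a\}w(b)$. Since $c/a+1/(ab)=d/b$, we get
\begin{equation}\label{change}
\sigma_a=X_{21}\Big(\frac ca+\frac1{ab}\Big)h(a)\,w(b/a)\,X_{21}(a/b)=\{a,b/a\}\,\sigma_b .
\end{equation}

Passing to a subsequence, we may assume that the positions $(p,q)$ of the successive elementary factors do not depend on $j$. Let $R$ be the ring of sequences $f=(f^j)$ in $H^\infty$ with $\log^+\|f^j\|_\infty=O(S_j)$. The matrices $M_j$ form a matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(R)$, and their factorizations form a factorization of $M\oplus I_{n-2}$ over $R$. Replacing each $e_{pq}(t)$ by $X_{pq}(t)$, we obtain an element $\sigma\in\St(R)$ whose image is $M$.

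Fix a free ultrafilter $\mathcal U$ on the set of indices, and let
\[
\mathfrak p=\Big\{f\in R:\ \lim_{\mathcal U}S_j^{-1}\log|f^j(0)|=-\infty\Big\}.
\]
This is a prime ideal, and $a\notin\mathfrak p$. Hence $\sigma_a\sigma^{-1}$ is an element of $K_2(R_{\mathfrak p})$. By (K2), bimultiplicativity and skew-symmetry,
\begin{equation}\label{symbols}
\sigma_a\sigma^{-1}=\prod_{i=1}^r\{f_i,g_i\}
\end{equation}
for some $f_i,g_i\in R\setminus\mathfrak p$. The ring $R_{\mathfrak p}$ is the direct limit of the rings $R[1/s]$, $s\notin\mathfrak p$. So \eqref{symbols} already holds in $\St(R[1/s])$ for some $s\notin\mathfrak p$ which is a multiple of $a$ and of all the $f_i,g_i$.

There is a constant $C$ such that, for all $j$ in a set of $\mathcal U$, the $j$-th coordinates of $s$, $f_i$ and $g_i$ belong to $\mathcal B(CS_j)$. Fix such a $j$. The $j$-th projection extends to a homomorphism $R[1/s]\to\mathcal M$. We apply it to \eqref{symbols} and drop the index $j$. The result is an identity in $K_2(\mathcal M)$, in which $\sigma$ comes from $\St(H^\infty)$.

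If $a(z)\ne0$, then $\sigma_a\sigma^{-1}$ comes from $K_2(\mathcal O_z)$, so $\ell_z$ vanishes on it. If $a(z)=0$, then $b(z)\ne0$, and $\sigma_b\sigma^{-1}$ comes from $K_2(\mathcal O_z)$. In this case \eqref{change} gives
\[
\ell_z(\sigma_a\sigma^{-1})=\ell_z(a,b/a)=-\ord_z(a)\log|b(z)|.\qedhere
\]
\end{proof}

The next lemma is a local form of Weil's reciprocity law. Zeros are always listed with multiplicity.

\begin{lemma}\label{l2}
Let $\Delta$ be an open disc with closure in $\DD$, and let $f,g$ be analytic in $\DD$ and not identically zero. Let $Z_f$ be the list of zeros of $f$ in $\Delta$, and let $U_f$ be the harmonic function $\log|f(z)|-\sum_{\zeta\in Z_f}\log|z-\zeta|$ in $\Delta$. Define $Z_g$ and $U_g$ in the same way. Then
\[
\sum_{z\in\Delta}\ell_z(f,g)=\sum_{\zeta\in Z_g}U_f(\zeta)-\sum_{\zeta\in Z_f}U_g(\zeta).
\]
\end{lemma}

\begin{proof}
Both sides are additive with respect to products in $f$ and in $g$. So we may assume that each of the two functions is either zero-free in $\Delta$, or of the form $z-\zeta$ with $\zeta\in\Delta$. If one of them is zero-free, the formula is the definition of $\ell_z$. If $f=z-\zeta$ and $g=z-\zeta'$, the right-hand side is $0$. The left-hand side is $\log|\zeta'-\zeta|-\log|\zeta-\zeta'|=0$ when $\zeta\neq\zeta'$, and it is also $0$ when $\zeta=\zeta'$.
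\end{proof}

\begin{lemma}\label{l3}
Let $f\in\mathcal B(S)$, and let $Z(f)$ be the list of its zeros in $\{|z|\le3/4\}$. Put $u_f(z)=\log|f(z)|-\sum_{\zeta\in Z(f)}\log|z-\zeta|$. Then $\#Z(f)\le CS$, and $|\nabla u_f(z)|\le CS$ for $|z|\le1/2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $g$ be the quotient of $f$ by the finite Blaschke product with zeros $Z(f)$. Then $\|g\|_\infty\le e^S$, so $e^{-S}\le|f(0)|\le(3/4)^{\#Z(f)}e^S$. This is the first estimate. The function $S-\log|g|$ is nonnegative and harmonic in $\{|z|<3/4\}$, and is at most $2S$ at the origin. By Harnack's inequality its gradient is at most $CS$ in $\{|z|\le1/2\}$. It remains to note that $u_f=\log|g|-\sum_{\zeta\in Z(f)}\log|1-\overline\zeta z|$.
\end{proof}

We now introduce the net on which matrices will be tested. Given a positive integer $N$, let
\[
x_k=\frac{2k-1}{4N},\qquad D_k=\Big\{z:|z-x_k|<\frac1{4N}\Big\},\qquad k=1,\dots,N.
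\]
The discs $D_k$ are pairwise disjoint and lie in $\{|z|<1/2\}$. From $N!\ge(N/e)^N$ and $(k-1)!\,(N-k)!\ge2^{1-N}(N-1)!$ one gets
\begin{equation}\label{net}
\prod_{k=1}^Nx_k\ge(4e)^{-N},\qquad\prod_{l\ne k}|x_k-x_l|\ge(4e)^{-N}.
\end{equation}
The following counting argument is the main step. It says that the left-hand side of \eqref{tame} must almost repeat itself at two nearby points of the net.

\begin{lemma}\label{l4}
Fix $r\ge1$ and put $\delta=1/(20r)$. If $N$ is large enough in terms of $r$, the following holds for any $f_1,g_1,\dots,f_r,g_r\in\mathcal B(N^{1+\delta})$. There are indices $k,l$ with $0<|k-l|\le N^{1/3}$, and open discs $\Delta_k\subset D_k$ and $\Delta_l\subset D_l$ centered at $x_k$ and $x_l$, such that
\[
|\Sigma_k-\Sigma_l|<N^{1/2},\qquad\text{where}\quad\Sigma_k=\sum_{z\in\Delta_k}\sum_{i=1}^r\ell_z(f_i,g_i).
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $r$. Put $\kappa=N^\delta$, $L=\lfloor N^{1/3}\rfloor$ and $\eta=L/N$. Let $Z$ be the concatenation of the lists $Z(f_i)$ and $Z(g_i)$. By Lemma \ref{l3}, $\#Z\le C\kappa N$.

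We first choose a block of $L$ consecutive indices which is not too close to $Z$. Let
\[
\Phi(y)=\sum_{\zeta\in Z}\min\Big\{1,\frac\eta{|y-\zeta|}\Big\}.
\]
The points $x_{pL}$, $1\le p\le N/L$, lie on a line at mutual distances at least $\eta/2$. Hence each $\zeta$ contributes at most $C\log N$ to $\sum_p\Phi(x_{pL})$. There are at least $N/(2L)$ values of $p$, so for one of them the point $y=x_{pL}$ satisfies
\begin{equation}\label{Phi}
\Phi(y)\le C\kappa L\log N.
\end{equation}
From now on we only consider the indices $k$ with $(p-1)L<k\le pL$. The corresponding discs $D_k$ lie in $\{|z-y|<\eta/2\}$. Call $\zeta\in Z$ \emph{near} if $|\zeta-y|\le\eta$, and \emph{far} otherwise. There are at most $\Phi(y)$ near points. If $\zeta$ is far and $|z-y|<\eta/2$, then
\begin{equation}\label{far}
\big|\log|z-\zeta|-\log|y-\zeta|\big|\le\frac\eta{|y-\zeta|}.
\end{equation}

By \eqref{Phi} we can fix an integer $\nu$ with $2\Phi(y)/L\le\nu\le C\kappa\log N$. At least $L/2$ of the $L$ discs $D_k$ contain at most $\nu$ points of $Z$. Call the corresponding indices \emph{good}. For a good $k$, divide the annulus $1/(8N)<|z-x_k|<1/(4N)$ into $\nu+1$ open concentric annuli of equal width. One of them contains no point of $Z$. Let $\Delta_k$ be the disc bounded by its middle circle. For large $N$ we have $16N(\nu+1)\le N^2$, and therefore
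\begin{equation}\label{gap}
|z-\zeta|\ge N^{-2},\qquad z\in\Delta_k,\ \zeta\in Z\setminus\Delta_k.
\end{equation}

Let $f$ be one of the $2r$ functions. The function $U_f$ of Lemma \ref{l2}, relative to $\Delta_k$, is
\[
U_f(z)=u_f(z)+\sum_{\zeta\in Z(f)\setminus\Delta_k}\log|z-\zeta|.
\]
We compare it with the number
\[
\beta_f=u_f(y)+\sum_{\zeta\in Z(f),\ \zeta\text{ far}}\log|y-\zeta|,
\]
which does not depend on $k$. We use Lemma \ref{l3} for $u_f$, \eqref{far} for the far points, and \eqref{gap} for the near points outside $\Delta_k$. This gives
\[
|U_f(z)-\beta_f|\le C\kappa N\eta+\Phi(y)+2\Phi(y)\log N\le C\kappa L\log^2N,\qquad z\in\Delta_k.
\]
Let $\nu_k(f)$ be the number of zeros of $f$ in $\Delta_k$. These $2r$ numbers add up to at most $\nu$. By Lemma \ref{l2}, every good $k$ satisfies
\begin{equation}\label{quant}
\Big|\Sigma_k-\sum_{i=1}^r\big(\nu_k(g_i)\beta_{f_i}-\nu_k(f_i)\beta_{g_i}\big)\Big|\le C\nu\kappa L\log^2N\le CN^{1/3+1/10}\log^3N.
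\end{equation}

The vector $(\nu_k(f_i),\nu_k(g_i))_{i=1}^r$ takes at most $(\nu+1)^{2r}\le CN^{1/10}(\log N)^{2r}$ values, which is less than $L/2$ for large $N$. So two distinct good indices $k,l$ give the same vector. They satisfy $|k-l|<L$. Since $1/3+1/10<1/2$, \eqref{quant} gives $|\Sigma_k-\Sigma_l|<N^{1/2}$ for large $N$.
\end{proof}

\begin{definition}
A matrix in $SL_2(H^\infty)$ with first row $(a,b)$ is an \emph{$N$-test matrix} if the following two conditions hold.
\begin{enumerate}[(T1)]
\item For $k=1,\dots,N$, the only zero of $a$ in $D_k$ is $x_k$, and it is simple.
\item $\big|\log|b(x_k)|-\log|b(x_l)|\big|\ge N^{1/2}$ whenever $0<|k-l|\le N^{1/3}$.
\end{enumerate}
\end{definition}

Let $\theta_k$ denote the fractional part of $k\sqrt2$. If $q=|k-l|>0$, then $|\theta_k-\theta_l|=|q\sqrt2-p|$ for an integer $p$ with $0<p<q\sqrt2+1$. As $|2q^2-p^2|\ge1$, we get $|\theta_k-\theta_l|\ge1/(4q)$. Hence, for any fixed $t\ne0$, the values
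\begin{equation}\label{values}
b(x_k)=\exp(tN\theta_k),\qquad k=1,\dots,N,
\end{equation}
satisfy (T2) when $N$ is large.

\begin{lemma}\label{l5}
Given $n\ge2$ and $m\ge1$, there are $\varepsilon>0$ and $N_0$ with the following property. If $N\ge N_0$ and $M$ is an $N$-test matrix with $|a(0)|\ge\exp(-N^{1+\varepsilon})$, then $M\oplus I_{n-2}$ is not a product of $m$ elementary matrices over $H^\infty$ of norm at most $\exp(N^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
Otherwise, for each $j$ there is a counterexample $M_j$ with $\varepsilon=1/j$ and $N=N_j\ge j$. Apply Lemma \ref{l1} with $S_j=N_j^{1+1/j}$, and let $r$ and $C$ be the resulting constants. Take $j$ as in that lemma, so large that $CS_j\le N_j^{1+1/(20r)}$ and that Lemma \ref{l4} applies. By \eqref{tame} and (T1), the sums in Lemma \ref{l4} are $\Sigma_k=-\log|b_j(x_k)|$ and $\Sigma_l=-\log|b_j(x_l)|$. This contradicts (T2).
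\end{proof}

To use Lemma \ref{l5} in an algebra of unbounded functions, we restrict to a sequence of discs.

\begin{lemma}\label{l6}
Let $A$ be an algebra of analytic functions in a plane domain $\Omega$, and let $a\in A$. Let $\varphi_j:\DD\to\Omega$ be analytic maps and let $N_j\to\infty$ be integers. Write $\lambda_{j,k}=\varphi_j(x_k)$, where the $x_k$ are taken with $N=N_j$. Assume the following.
\begin{enumerate}[(a)]
\item For every $f\in A$ and $\varepsilon>0$, $\|f\circ\varphi_j\|_\infty\le\exp(N_j^{1+\varepsilon})$ for all large $j$.
\item Each $a\circ\varphi_j$ satisfies {\rm(T1)} with $N=N_j$, and $|a(\varphi_j(0))|\ge e^{-CN_j}$.
\item There are $b_t\in A$, $t\in\RR$, with $b_t(\lambda_{j,k})=\exp(tN_j\theta_k)$, such that $b_0\equiv1$ and $b_sb_t\equiv b_{s+t}$ modulo $aA$.
\end{enumerate}
Then the matrices
\[
M_t=\begin{pmatrix}a&b_t\\-b_{-t}&(1-b_tb_{-t})/a\end{pmatrix}\in SL_2(A)
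\]
define an injective homomorphism $t\mapsto[M_t]$ from $\RR$ to $SK_1(A)$.
\end{lemma}

\begin{proof}
The map is a homomorphism by (c) and (K4). Let $t\ne0$, and suppose that $M_t\oplus I_{n-2}$ is a product of $m$ elementary matrices over $A$. Take $\varepsilon$ from Lemma \ref{l5}, and compose the factorization with $\varphi_j$. For large $j$, the matrix $M_t\circ\varphi_j$ is an $N_j$-test matrix, by (b) and \eqref{values}. By (a) and (b), the factors and the value $a(\varphi_j(0))$ obey the bounds in Lemma \ref{l5}. This is a contradiction.
\end{proof}

In our examples, condition (c) will follow from two properties of a subalgebra $A_0\subset A$ containing $a$.
\begin{enumerate}
\item[(D)] Every function in $A_0$ which vanishes at the zeros of $a$ belongs to $aA_0$.
\item[(I)] If $K>0$ and $|\gamma_{j,k}|\le e^{KN_j}$, there is $G\in A_0$ with $G(\lambda_{j,k})=\gamma_{j,k}$ which vanishes at all the other zeros of $a$.
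\end{enumerate}
Indeed, apply (I) with $\gamma_{j,k}=\exp(tN_j\theta_k)-1$ and put $b_t=1+G$. The congruences in (c) then follow from (D), and the entries of $M_t$ belong to $A_0$.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $N_j=\lfloor H(z_j)\rfloor$ and
\[
\varphi_j(z)=\frac{z_j+z/2}{1+\overline{z_j}z/2},
\]
so that $\varphi_j(\DD)=\{z:\rho(z,z_j)<1/2\}$. Condition (a) of Lemma \ref{l6} follows from \eqref{growth}.

Let $B_j$ be the finite Blaschke product with zeros $\lambda_{j,1},\dots,\lambda_{j,N_j}$. Since $N_j(1-|z_j|)\to0$, we have $|B_j|\to1$ uniformly on compact sets. Also $|z_j|\to1$. We may therefore pass to a subsequence for which $N_j\ge j$, $\sum_jN_j(1-|z_j|)<\infty$, and
\[
|B_j|\ge1-4^{-j}\ \text{ on }\varphi_i(\DD)\text{ for }i<j,\qquad|B_1\cdots B_{j-1}|\ge3/4\ \text{ on }\varphi_j(\DD).
\]
Then $\Lambda=\{\lambda_{j,k}\}$ is a Blaschke sequence, and $\prod_{i\ne j}|B_i|\ge1/2$ on $\varphi_j(\DD)$. Let $a=B$ be the Blaschke product with zeros $\Lambda$. For $\lambda\in\Lambda$, let $B_\lambda$ be $B$ with the factor vanishing at $\lambda$ removed. We have $\rho(z_j,\lambda_{j,k})=x_k/2$ and $\rho(\lambda_{j,k},\lambda_{j,l})\ge|x_k-x_l|/2$. So \eqref{net} gives
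\[
|B(z_j)|\ge e^{-4N_j},\qquad|B_\lambda(\lambda)|\ge e^{-4N_j}\quad\text{for }\lambda=\lambda_{j,k}.
\]
The zeros of $B\circ\varphi_j$ are exactly the points $x_k$, and they are simple. Hence (b) holds.

It remains to check (D) and (I) for $A_0=H^\infty[F]$. Since $1/F$ is bounded, each element of $A_0$ has the form $F^qg$ with $g\in H^\infty$. If it vanishes on $\Lambda$, then $g/B\in H^\infty$. This proves (D). Given values $\gamma_\lambda=\gamma_{j,k}$ as in (I), take an integer $q\ge3(K+5)$ and set
\[
G=F^q\sum_{\lambda\in\Lambda}\frac{\gamma_\lambda}{F(\lambda)^qB_\lambda(\lambda)}\,B_\lambda.
\]
By Harnack's inequality, $H(\lambda_{j,k})\ge N_j/3$. So the coefficient corresponding to $\lambda_{j,k}$ has modulus at most $e^{-N_j}$. Since $\sum_jN_je^{-N_j}<\infty$, the series converges in $H^\infty$. Thus $G\in A_0$ and $G(\lambda)=\gamma_\lambda$ on $\Lambda$. The theorem now follows from Lemma \ref{l6}.
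\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $z_j=1-2^{-j}$, and let $I_j$ be the arc $\{e^{i\theta}:|\theta|\le2^{-j}\}$. The function $\psi=\sum_{j\geq 1}j^{-2}2^j\mathbf 1_{I_j}$ is integrable. Let $H$ be its Poisson integral, and let $F\in\NN^+$ be the outer function with $\log|F|=H$. Then $H(z_j)\ge C^{-1}j^{-2}2^j$. As for the Poisson integral of any integrable function, $(1-|z_j|)H(z_j)\to0$.

Every $f\in\NN$ satisfies $\log|f(z)|\le C_f/(1-|z|)$, so that $\log|f|\le CC_f2^j$ when $\rho(z,z_j)<1/2$. Hence \eqref{growth} holds for $A=\NN$ and for $A=\NN^+$. We apply Theorem \ref{t2} to both algebras, and take for $M$ the matrix $M_1$ obtained for $A=\NN$. Its entries belong to $H^\infty[F]\subset\NN^+$.
\end{proof}

\section{Theorems 3 and 4}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) If $\inf|s|>0$, the algebra is $H^\infty$, and $SK_1$ is trivial by Treil's theorem. Assume that $\inf|s|=0$. We may also assume that $\|s\|_\infty<1$. Then $H=-\log|s|$ is an unbounded positive harmonic function. On each circle centered at the origin its mean is $H(0)$, while its maximum tends to infinity as the radius tends to $1$. Hence there are points $z_j$ with $H(z_j)=H(0)+j$ and $1-|z_j|\le j^{-2}$. Every $f\in H^\infty[1/s]$ satisfies $\log|f|\le C_f(1+H)$, so Harnack's inequality gives \eqref{growth}. Theorem \ref{t2} applies with $F=1/s$.

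(b) For $0<|\theta|\le\pi$, let $\psi(e^{i\theta})=\tau/\log\tau$, where $\tau=\log(100/|\theta|)$. Let $H$ be the Poisson integral of $\psi$, and let $F$ be the outer function with $\log|F|=H$. Since $e^{p\psi}$ is integrable for all $p<\infty$, we have $H^\infty[F]\subset\bigcap_{p<\infty}H^p$. At $z_j=1-2^{-j}$, $j\ge2$, we have $H(z_j)\ge C^{-1}j/\log j$, and $(1-|z_j|)H(z_j)\to0$. On the other hand, any $f\in A^{-\infty}$ satisfies $\log|f(z)|\le C_fj$ when $\rho(z,z_j)<1/2$. So \eqref{growth} holds, and Theorem \ref{t2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $a(z)=\prod_{k=1}^N(z-x_k)$. Let $b$ and $c$ be the polynomials of degree less than $N$ with $b(x_k)=e^{N\theta_k}$ and $c(x_k)=-e^{-N\theta_k}$. Then $d=(1+bc)/a$ is a polynomial, and we set $M_N=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

By Lagrange's formula and \eqref{net}, the norms of $a$, $b$ and $c$ are at most $e^{CN}$. The same is true of $d$, because $|a|\ge2^{-N}$ on the unit circle. Thus $\theta_1N\le\log\|M_N\|\le CN$. For large $N$, $M_N$ is an $N$-test matrix, and $|a(0)|\ge(4e)^{-N}$. With $\varepsilon$ as in Lemma \ref{l5}, some factor must have norm larger than $\exp(N^{1+\varepsilon})$. For large $N$ this exceeds $\exp\big((\log\|M_N\|)^{1+\varepsilon/2}\big)$.
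\end{proof}

\section{Algebras of entire functions}

For $\alpha>0$, let $\operatorname{Exp}_\alpha$ be the algebra of entire functions $f$ such that $\log|f(z)|\le C_f(1+|z|^\alpha)$. It is contained in the algebra $\operatorname{Ord}_\alpha$ of entire functions of order at most $\alpha$. Let $\mathcal E'(\RR)$ be the convolution algebra of distributions with compact support. By the Paley--Wiener--Schwartz theorem, it is isomorphic to the algebra $PW$ of entire functions satisfying $|f(z)|\le C(1+|z|)^Ce^{C|\operatorname{Im}z|}$ for some $C=C_f$.

By \cite{IK}, all determinant one matrices over these algebras are products of elementary matrices with entire entries. The analogue of Theorem \ref{t1} says that the growth cannot be preserved.

\begin{theorem}\label{t5}
\begin{enumerate}[(a)]
\item For every $\alpha>0$ there is $M\in SL_2(\operatorname{Exp}_\alpha)$ such that $M\oplus I_{n-2}\notin E_n(\operatorname{Ord}_\alpha)$ for all $n\ge2$. Moreover, $SK_1(\operatorname{Exp}_\alpha)$ and $SK_1(\operatorname{Ord}_\alpha)$ contain copies of $\RR$.
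\item The group $SK_1(\mathcal E'(\RR))$ contains a copy of $\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Assume first that $\alpha<1$. We apply Lemma \ref{l6} with $A_0=\operatorname{Exp}_\alpha$, and with $A$ either of the two algebras. Let $N_j=16^j$, $r_j=N_j^{1/\alpha}$ and $\varphi_j(z)=r_j(2+z)$. Condition (a) of the lemma is clear. Let $\Lambda=\{\lambda_{j,k}\}$, and put
\[
a(z)=\prod_{\lambda\in\Lambda}\Big(1-\frac z\lambda\Big),\qquad a_\lambda(z)=\frac{a(z)}{1-z/\lambda}.
\]
Both $\log|a(z)|$ and $\log|a_\lambda(z)|$ are at most $\sum_jr_j^\alpha\log(1+|z|/r_j)\le C|z|^\alpha$. Here we used that $(r_j)$ is geometric and that $t^{-\alpha}\log(1+t)\le C\min\{t^{1-\alpha},t^{-\alpha/2}\}$ for $t>0$.

Let $z\in\DD$, and consider the factors of $a(\varphi_j(z))$. Those coming from $\lambda_{i,k}$ with $i<j$ have modulus at least $1$. Those with $i>j$ have a product of modulus at least $\exp(-3\sum_{i>j}N_ir_j/r_i)\ge e^{-CN_j}$. The one coming from $\lambda_{j,k}$ has modulus at least $|z-x_k|/3$. By \eqref{net},
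\[
|a(\varphi_j(0))|\ge e^{-CN_j},\qquad|a_\lambda(\lambda)|\ge e^{-CN_j}\quad\text{for }\lambda=\lambda_{j,k}.
\]
In particular, condition (b) of Lemma \ref{l6} holds.

Property (D) is the classical fact that an entire quotient of two functions in $\operatorname{Exp}_\alpha$ belongs to $\operatorname{Exp}_\alpha$. For (I), set
\[
G(z)=\sum_j\ \sum_{\lambda=\lambda_{j,k}}\gamma_\lambda\,\frac{a_\lambda(z)}{a_\lambda(\lambda)}\Big(\frac z\lambda\Big)^{N_j}.
\]
For a suitable $K'$ depending on $K$, each term is at most $e^{C|z|^\alpha}e^{-N_j}(K'|z|/r_j)^{N_j}$ in modulus. Since $(t/N)^N\le e^t$ for $t\geq0$,
\[
\Big(\frac{K'|z|}{r_j}\Big)^{N_j}=\Big(\frac{(K'|z|)^\alpha}{N_j}\Big)^{N_j/\alpha}\le\exp\big((K'|z|)^\alpha/\alpha\big).
\]
Hence the series converges locally uniformly, $G\in\operatorname{Exp}_\alpha$, and $G(\lambda)=\gamma_\lambda$ on $\Lambda$. Lemma \ref{l6} gives the result.

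If $\alpha\ge1$, take an integer $q>\alpha$, and let $a,b_t,\varphi_j,N_j$ be the objects just constructed for the order $\alpha/q$. The entries of $M_t(z^q)$ belong to $\operatorname{Exp}_\alpha$. The functions $a(z^q)$ and $b_t(z^q)$ and the maps $\varphi_j^{1/q}$ (principal branch) inherit conditions (b) and (c) of Lemma \ref{l6}. Condition (a) holds because $|\varphi_j^{1/q}|\le CN_j^{1/\alpha}$. So the lemma applies again.

(b) Take $A=A_0=PW$, $a(z)=\cos\pi z$, $N_j=j$ and $\varphi_j(z)=4^j+2jz$. Then $\lambda_{j,k}=4^j+k-1/2$ and $a(\varphi_j(z))=\cos(2\pi jz)$, so condition (b) of Lemma \ref{l6} holds. Every $f\in PW$ satisfies $\log\|f\circ\varphi_j\|_\infty\le C_fj$, which gives (a). Property (D) follows from the maximum principle, since $|\cos\pi z|$ is bounded below outside the discs of radius $1/4$ centered at its zeros. For (I), take an integer $q\ge K+1$ and set
\[
G(z)=\sum_{\lambda=\lambda_{j,k}}\gamma_\lambda\,\frac{\cos\pi z}{a'(\lambda)(z-\lambda)}\Big(\frac z\lambda\Big)^q.
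\]
We have $|\cos\pi z|\le\pi|z-\lambda|e^{\pi|\operatorname{Im}z|}$, $|a'(\lambda)|=\pi$ and $|\gamma_\lambda|\lambda^{-q}\le e^{-j}$. So $G\in PW$, it takes the required values, and it vanishes at the other zeros of $a$.
\end{proof}

Theorem \ref{t5} extends at once to entire functions in $\CC^d$ and to $\mathcal E'(\RR^d)$. One regards the matrices as functions of the first variable, and restricts a hypothetical factorization to the first coordinate axis.

We have not determined the whole group $SK_1(\NN)$. Nor do we know whether every matrix in $SL_2(\operatorname{Exp}_\alpha)$ is a product of elementary matrices of some larger finite order.

\end{document}
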